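\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Sd}{\mathbb S^d}
\newcommand{\iS}[1]{\int_{\Sd}{#1}\,d\mu}
\newcommand{\sn}{\mathsf n}
\newcommand{\si}{\mathsf i}

\title{A short proof of the improved interpolation inequality\\ on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
J.~Dolbeault and M.J.~Esteban have strengthened the sharp Gagliardo--Nirenberg--Sobolev inequality on $\Sd$ for all exponents $p$ up to the Bakry--Emery exponent. We prove their theorem in about one page. The proof keeps the heat flow, but reduces to one scalar square and one first order differential inequality. It needs neither an identity for trace-free tensors, nor symmetrization, nor a comparison with an auxiliary differential equation. For $p=2+2/d$ the flow can be dropped too: a stronger inequality follows from Euclidean isoperimetry.
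\end{abstract}

\section{Introduction}\label{Sec:Intro}

Let $d\mu$ be the rotation invariant probability measure on the unit sphere $\Sd\subset\R^{d+1}$, $d\ge1$, and write $\|\cdot\|_p$ for the norm of $\mathrm L^p(\Sd,d\mu)$. All functions are real valued. The \emph{Gagliardo--Nirenberg--Sobolev inequality}
\begin{equation}\label{GNS}
\|\nabla u\|_2^2\ge\frac d{p-2}\left(\|u\|_p^2-\|u\|_2^2\right)\quad\forall\,u\in\mathrm H^1(\Sd)
\end{equation}
is valid for $p\ge1$, $p\ne2$, with the restriction $p\le2d/(d-2)$ if $d\ge3$. D.~Bakry and M.~Emery~\cite{BE1,BE2} proved it with the heat flow for $p\le2^\#$, where
\[
2^\#=\frac{2\,d^2+1}{(d-1)^2}\quad\mbox{if}\quad d\ge2\,,\qquad2^\#=+\infty\quad\mbox{if}\quad d=1\,.
\]
The remaining exponents are due to M.-F.~Bidaut-V\'eron and L.~V\'eron~\cite{BVV} and to W.~Beckner~\cite{Beckner}.

The computation of Bakry and Emery leaves a remainder which is quartic in the gradient. A.~Arnold and J.~Dolbeault~\cite{AD} saw that the Cauchy--Schwarz inequality turns such a remainder into an \emph{improved inequality}. Related improvements appear in~\cite{Demange,BG,DEKL,GZ}. This note is about the explicit improvement of~\eqref{GNS} obtained by Dolbeault and Esteban in~\cite[Theorem~1]{DE}.

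The existing proofs have two stages. The first one computes the remainder. In~\cite{DE} it comes from an identity for the trace-free parts of $\nabla^2u$ and $\nabla u\otimes\nabla u/u$, whose derivation is quoted from earlier work. Detailed computations are collected in an appendix of~\cite{BDS}. In~\cite{DEKL}, tensors are avoided at the price of a symmetrization, which reduces the problem to the ultraspherical operator. The second stage deals with a nonlinear, second order differential inequality for the entropy. In~\cite{DE} it involves an auxiliary differential equation, a comparison argument and the large time behaviour of the entropy and of the Fisher information.

We shorten both stages. For the first one, the only part of the Hessian that matters, besides its trace, is its entry in the direction of the gradient. Keeping this single number gives a scalar computation for arbitrary functions, as short as the ultraspherical one. For the second stage, we multiply $\|\nabla u\|_2^2$ by a power of $\|u\|_2$ which cancels the nonlinear term. One integration in time then gives the theorem, logarithmic case included.

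This is a simplification of the \emph{carr\'e du champ} proof and not a replacement for that method, and its ingredients have precedents. The inequality of Lemma~\ref{Lem:Key} is contained in the computations of~\cite{DEKL,DE}. The closest argument is that of~\cite[Sections~2 and~3]{DEKL}: for functions of one coordinate, our relations~\eqref{A} and~\eqref{B} become the two identities used there. Isolating the direction of the gradient in the Hessian is a device from S.-T.~Yau's gradient estimate~\cite{Yau}. Integrating factors are used for nonlinear flows in~\cite[Section~4]{DE}. No result of these papers is assumed below.

\section{Main results}\label{Sec:Main}

Set
\begin{equation}\label{gamma}
c=\frac{d-1}{d+2}\,(p-1)\qquad\mbox{and}\qquad\gamma=\frac d{d+2}\,(p-1)-c^2\,.
\end{equation}
Then $\gamma=\big(\frac{d-1}{d+2}\big)^2(p-1)\,(2^\#-p)$ if $d\ge2$ and $\gamma=(p-1)/3$ if $d=1$. This is the constant of~\cite{DE}, and it is nonnegative for $1\le p\le2^\#$.

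\begin{theorem}[Dolbeault and Esteban]\label{Thm:Main}
Let $d\ge1$ and let $p\ne2$ be a real number with $1\le p\le2^\#$. Every $u\in\mathrm H^1(\Sd)\setminus\{0\}$ satisfies
\begin{align}
\|\nabla u\|_2^2&\ge\frac d{2-p-\gamma}\left(\|u\|_2^2-\|u\|_p^{2-\frac{2\gamma}{2-p}}\,\|u\|_2^{\frac{2\gamma}{2-p}}\right)&&\mbox{if}\quad\gamma\ne2-p\,,\label{Power}\\
\|\nabla u\|_2^2&\ge\frac d{2-p}\,\|u\|_2^2\,\log\frac{\|u\|_2^2}{\|u\|_p^2}&&\mbox{if}\quad\gamma=2-p\,.\label{Log}
\end{align}
\end{theorem}

In the arXiv version of~\cite{DE}, the constant in~\eqref{Log} is printed as $2d/(p-2)$. Since $p<2$ in that case, the printed right-hand side is nonpositive, so~\eqref{Log} implies the printed inequality. The constant $d/(2-p)$ is the one given by the function $\varphi$ of~\cite{DE}, and it is optimal.

Both cases of Theorem~\ref{Thm:Main} are obtained by evaluating the integral in
\begin{equation}\label{Main}
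\|u\|_2^{2\theta}\,\|\nabla u\|_2^2\ge\frac d{p-2}\int_{\|u\|_2^2}^{\|u\|_p^2}\tau^\theta\,d\tau\,,\qquad\theta:=\frac\gamma{p-2}\,,
\end{equation}
where $\theta=-1$ corresponds to~\eqref{Log}. We prove the theorem in this form in Section~\ref{Sec:Heat}. The next two statements are complements and play no role in that proof.

\begin{proposition}\label{Prop:Iso}
Let $d\ge1$ and $p=2+2/d$, so that $\gamma=2/d-1/d^2$. Then~\eqref{Power} remains true if $\gamma$ is replaced by the larger number $2/d$, that is,
\begin{equation}\label{Iso}
\|\nabla u\|_2^2\ge\frac{d^2}4\left(\frac{\|u\|_p^4}{\|u\|_2^2}-\|u\|_2^2\right)\quad\forall\,u\in\mathrm H^1(\Sd)\setminus\{0\}\,.
\end{equation}
\end{proposition}

\begin{proposition}\label{Prop:Equality}
Under the assumptions of Theorem~\ref{Thm:Main}, the factor $d$ in~\eqref{Power} and~\eqref{Log} cannot be increased. If $p>1$, equality holds exactly for constant functions. If $p=1$, it holds exactly when $|u|$ is the restriction to $\Sd$ of an affine function.
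\end{proposition}

Apart from the exception at $p=1$, Proposition~\ref{Prop:Equality} is stated in~\cite{DE} as a comment on the theorem.

\section{Heat flow and a scalar estimate}\label{Sec:Heat}

Let $\Delta$ be the Laplace--Beltrami operator and $\nabla^2u$ the Hessian on $\Sd$, with Hilbert--Schmidt norm $|\nabla^2u|$. We use the integrated Bochner formula
\begin{equation}\label{Bochner}
\iS{(\Delta u)^2}=\iS{|\nabla^2u|^2}+(d-1)\iS{|\nabla u|^2}\quad\forall\,u\in C^\infty(\Sd)\,,
\end{equation}
whose short proof is recalled in Appendix~\ref{App:Bochner}.

\begin{lemma}\label{Lem:Key}
Let $u$ be smooth and positive on $\Sd$, and let $q=|\nabla u|^2/u$. Then
\[
\iS{\Delta u\,\big(\Delta u+(p-1)\,q\big)}\ge d\iS{|\nabla u|^2}+\gamma\iS{q^2}\,.
\]
\end{lemma}

\begin{proof}
Where $\nabla u\ne0$, let $\nu=\nabla u/|\nabla u|$ and $h=\nabla^2u\,(\nu,\nu)$. Elsewhere, let $h=\Delta u/d$. Define a bounded function $w$ by
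\[
\Delta u=d\,h+(d-1)\,w\,,
\]
with $w=0$ if $d=1$. In an orthonormal basis which starts with $\nu$, the first diagonal entry of $\nabla^2u$ is $h$ and the other $d-1$ add up to $(d-1)\,(h+w)$. Hence
\begin{equation}\label{Pointwise}
|\nabla^2u|^2\ge h^2+(d-1)\,(h+w)^2=\frac1d\,(\Delta u)^2+\frac{d-1}d\,w^2\,.
\end{equation}
This is also true at critical points, where $w=0$. Inserting it in~\eqref{Bochner} gives, for $d\ge2$,
\begin{equation}\label{A}
\iS{(\Delta u)^2}-d\iS{|\nabla u|^2}\ge\iS{w^2}\,.
\end{equation}
For $d=1$, \eqref{A} is Wirtinger's inequality for $u'$. Next, the function $\operatorname{div}(q\,\nabla u)=q\,(\Delta u+2\,h-q)$ has zero integral. Substituting $h=\big(\Delta u-(d-1)\,w\big)/d$, we find
\begin{equation}\label{B}
\iS{q\,\Delta u}=\frac d{d+2}\iS{q^2}+2\,\frac{d-1}{d+2}\iS{q\,w}\,.
\end{equation}
Add $p-1$ times~\eqref{B} to~\eqref{A}. By~\eqref{gamma}, the resulting right-hand side is
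\[
\iS{(w+c\,q)^2}+\gamma\iS{q^2}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
It is enough to prove~\eqref{Main} for smooth positive functions. Indeed, neither side changes if $u$ is replaced by $|u|$, and the smooth positive functions $e^{\varepsilon\Delta}|u|$ converge to $|u|$ as $\varepsilon\to0$ in $\mathrm H^1$, hence in $\mathrm L^p$ because $p$ is subcritical.

Let $u(t)=\big(e^{t\Delta}u^p\big)^{1/p}$. This function is smooth and positive, solves $\partial_tu=\Delta u+(p-1)\,q$, and converges uniformly to the constant $\|u\|_p$ as $t\to+\infty$. Put $\sn(t)=\|u(t)\|_2^2$ and $\si(t)=\|\nabla u(t)\|_2^2$. Since $\si=\iS{u\,q}$, the Cauchy--Schwarz inequality gives $\iS{q^2}\ge\si^2/\sn$. Integrating by parts and using Lemma~\ref{Lem:Key} and $\gamma\ge0$, we get
\[
\sn'=2\,(p-2)\,\si\,,\qquad\si'=-\,2\iS{\Delta u\,\big(\Delta u+(p-1)\,q\big)}\le-\,2\,d\,\si-2\,\gamma\,\frac{\si^2}\sn\,.
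\]
As $\theta\,(p-2)=\gamma$, the factor $\sn^\theta$ removes the last term:
\begin{equation}\label{Decay}
\big(\sn^\theta\,\si\big)'=\sn^\theta\left(\si'+2\,\gamma\,\frac{\si^2}\sn\right)\le-\,2\,d\,\sn^\theta\,\si=-\,\frac d{p-2}\,\sn^\theta\,\sn'\,.
\end{equation}
Integrate over $[0,T]$ and discard $\sn(T)^\theta\,\si(T)\ge0$ to obtain
\[
\sn(0)^\theta\,\si(0)\ge\frac d{p-2}\int_{\sn(0)}^{\sn(T)}\tau^\theta\,d\tau\,.
\]
Since $\sn(T)\to\|u\|_p^2$ as $T\to+\infty$, this proves~\eqref{Main}.
\end{proof}

\section{An inequality based on isoperimetry}\label{Sec:Iso}

The isoperimetric inequality in $\R^{d+1}$ states that a smooth bounded domain $\Omega$ and the unit ball $B$ satisfy
\[
\left(\frac{|\Omega|}{|B|}\right)^{\frac d{d+1}}\le\frac{|\partial\Omega|}{|\partial B|}\,.
\]
Reading it on radial graphs as an inequality on $\Sd$ is classical, see for instance~\cite{Fuglede}. We have not seen it related to Theorem~\ref{Thm:Main}.

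\begin{proof}[Proof of Proposition~\ref{Prop:Iso}]
As above, we may take $u$ smooth and positive. Let $R=u^{2/d}$ and $\Omega=\{r\,x:x\in\Sd,\ 0\le r<R(x)\}$. The volume ratio is $\iS{R^{d+1}}=\|u\|_p^p$ and the area ratio is $\iS{R^{d-1}\sqrt{R^2+|\nabla R|^2}}$. The isoperimetric and Cauchy--Schwarz inequalities give
\[
\|u\|_p^2\le\iS{u\,\sqrt{u^2+\tfrac4{d^2}\,|\nabla u|^2}}\le\|u\|_2\,\sqrt{\|u\|_2^2+\tfrac4{d^2}\,\|\nabla u\|_2^2}\,,
\]
and~\eqref{Iso} follows by squaring.
\end{proof}

After division by $\|u\|_2^{2\theta}$, the right-hand side of~\eqref{Main} increases with $\gamma$. Thus~\eqref{Iso} implies~\eqref{Power} for $p=2+2/d$, and the value~\eqref{gamma} of $\gamma$ is not the best possible for this exponent.

\section{Further results and concluding remarks}\label{Sec:Further}

The equality cases can be read off the proof of Section~\ref{Sec:Heat}.

\begin{proof}[Proof of Proposition~\ref{Prop:Equality}]
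For $u=1+\varepsilon\,x_1$, both sides of~\eqref{Main} equal $\frac d{d+1}\,\varepsilon^2+o(\varepsilon^2)$, so the factor $d$ is optimal. Constants clearly give equality. If $p=1$, then~\eqref{Power} is the Poincar\'e inequality for $|u|$, whose extremals are the affine functions.

Let $p>1$, denote by $\mathcal D[u]\ge0$ the difference of the two sides of~\eqref{Main}, and suppose that $\mathcal D[u]=0$. For $t>0$, the function $u(t)=\big(e^{t\Delta}|u|^p\big)^{1/p}$ is smooth and positive. By~\eqref{Decay}, $\mathcal D$ is nonincreasing along the flow issued from $e^{\varepsilon\Delta}|u|$. Since $e^{t\Delta}$ is continuous from $\mathrm L^1$ to $C^1$, letting $\varepsilon\to0$ gives $0\le\mathcal D[u(t)]\le\mathcal D[u]=0$. Hence~\eqref{Decay} is an equality for all $t>0$. It suffices to deduce that $u(t)$ is constant: letting $t\to0$ then shows that $|u|$ is constant, so that $\nabla u=0$.

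\smallskip\noindent\emph{Case $\gamma>0$.} Equality in the Cauchy--Schwarz inequality means that $q$ is a constant multiple of $u(t)$. As $q$ vanishes at a maximum point of $u(t)$, it vanishes identically.

\smallskip\noindent\emph{Case $\gamma=0$.} Here $d\ge2$, $p=2^\#$ and $c=d/(d-1)$. For the function $u(t)$ we have $w=-\,c\,q$ and equality in~\eqref{Pointwise}. Therefore $\nabla^2u-c\,\nabla u\otimes\nabla u/u$ is pointwise a multiple of the metric on $\{\nabla u\ne0\}$. The same is trivially true in the interior of $\{\nabla u=0\}$, hence everywhere by continuity. In other words, $v=u(t)^{1-c}$ satisfies $|\nabla^2v|^2=(\Delta v)^2/d$. By~\eqref{Bochner}, $\|\Delta v\|_2^2=d\,\|\nabla v\|_2^2$, and an expansion in spherical harmonics shows that $v$ is affine for every $t>0$. Now
\[
\partial_tv=\Delta v-\big(1+p\,(d-1)\big)\,\frac{|\nabla v|^2}v\,,
\]
so $|\nabla v|^2/v$ is affine too. It vanishes at two antipodal points, hence has zero mean, and $\nabla v=0$.
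\end{proof}

The bounds on optimal constants of~\cite[Theorem~2]{DE} also follow from~\eqref{Main}, with no discussion of cases.

\begin{corollary}\label{Cor:Linear}
Let $1<p<2^\#$, $p\ne2$, and for $m\ge1$ let $\ell(m)=1+\int_1^m\sigma^{1/\theta}\,d\sigma$. Then
\[
\|\nabla u\|_2^2\ge\frac d{p-2}\left(m\,\|u\|_p^2-\ell(m)\,\|u\|_2^2\right)\quad\forall\,u\in\mathrm H^1(\Sd)\,.
\]
\end{corollary}

\begin{proof}
Inequality~\eqref{Main} reads $\|\nabla u\|_2^2\ge d\,\|u\|_2^2\,f\big(\|u\|_p^2/\|u\|_2^2\big)$ with $f(s)=\frac1{p-2}\int_1^s\tau^\theta\,d\tau$. Since $f''(s)=\gamma\,s^{\theta-1}/(p-2)^2>0$, the function $f$ lies above its tangent at $m^{1/\theta}$, which is $s\mapsto\big(m\,s-\ell(m)\big)/(p-2)$.
\end{proof}

The exponent for which $\gamma=2-p$ is left out of~\cite[Theorem~2]{DE}. It is covered here, with $\ell(m)=1+\log m$.

\medskip We end with two remarks. For $d\ge2$, the geometry enters Section~\ref{Sec:Heat} only through the inequality~$\ge$ in~\eqref{Bochner}. The same proof therefore gives Theorem~\ref{Thm:Main} on any closed connected $d$-dimensional manifold with Ricci curvature at least $d-1$ and normalized volume measure. On the other hand, the argument of Section~\ref{Sec:Iso} applies to one exponent in each dimension, and we do not know a proof of that kind for the whole range of Theorem~\ref{Thm:Main}.

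\appendix
\section{The integrated Bochner formula}\label{App:Bochner}

Formula~\eqref{Bochner} is classical. We derive it with infinitesimal rotations, which are used for a similar purpose in~\cite[Section~9]{GS}. View $\nabla u$ as a vector of $\R^{d+1}$ orthogonal to $x$, and let $W=x\wedge\nabla u$. The components of $W$ are derivatives of $u$ along rotations, which commute with $\Delta$. Hence $\Delta W=x\wedge\nabla\Delta u$ and
\[
\iS{|\nabla W|^2}=-\iS{W\cdot\Delta W}=-\iS{\nabla u\cdot\nabla\Delta u}=\iS{(\Delta u)^2}\,.
\]
The derivative of $W$ along a tangent vector $e$ is $e\wedge\nabla u+x\wedge(\nabla^2u)\,e$, and these two terms are orthogonal. Summing their squares over an orthonormal tangent basis gives $|\nabla W|^2=(d-1)\,|\nabla u|^2+|\nabla^2u|^2$, which proves~\eqref{Bochner}.

\end{document}
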